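\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\title{A short proof of the presentations of\\ the prelie algebra of Fliess operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}
\newenvironment{proof}{{\bf Proof.}}{\hfill $\Box$}

\newcommand{\shuffle}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\K\langle\langle x_0,x_1\rangle\rangle}
\newcommand{\B}{\K\langle x_0,x_1\rangle}
\newcommand{\T}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cpl}{\mathfrak{c}}
\newcommand{\Adm}{\mathcal{A}dm}
\newcommand{\tcirc}{\mathbin{\tilde{\circ}}}

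\begin{document}

\maketitle

ABSTRACT. The composition of Fliess operators induces a prelie product on the shuffle algebra $\B$.
Foissy found generators and relations for this object, both as a Com-Prelie algebra and as a prelie algebra.
We give a short, self-contained proof of these two theorems. One explicit map, defined on rooted trees, sends ladders
to a triangular basis of $\B$, and both presentations follow. No partitioned trees, duality or dimension counts are needed.\\

AMS CLASSIFICATION. 17D25, 17B38, 16T05, 05C05.

\tableofcontents

\section*{Introduction}

A bilinear product $\bullet$ is (right) prelie when its associator $(u\bullet v)\bullet w-u\bullet(v\bullet w)$ is symmetric in $v$ and $w$.
A Com-Prelie algebra \cite{Mansuy,Foissy} carries a prelie product and a commutative, associative product $\shuffle$, with or without a unit,
linked by the Leibniz rule:
\begin{equation}\label{L}\tag{L}
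(u\shuffle v)\bullet w=(u\bullet w)\shuffle v+u\shuffle(v\bullet w).
\end{equation}
Starting from the Hopf algebra of Fliess operators of Gray and Duffaut Espinosa \cite{Gray}, Foissy obtained such a structure on $\B$.
The main result of \cite{Foissy} describes it by generators and relations, first as a Com-Prelie algebra (theorem 27 there),
then as a prelie algebra (theorem 30 there).

The proof in \cite{Foissy}, which is the only one we know, has three stages. Generators are found by computing the kernel of the dual prelie coproduct.
The Com-Prelie presentation is then obtained by constructing free Com-Prelie algebras on partitioned trees, passing through three successive
spanning families, and bounding the size of the last one. Finally, the prelie presentation uses the Com-Prelie one, a reduction to ladders
and a comparison of generating series. The later article \cite{Foissy2} verifies the Com-Prelie axioms directly in a more general setting
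(theorem 2), and computes the image of $\bullet$ by a triangularity argument (corollary 6); for the presentation, it refers to \cite{Foissy}.\\

We proceed in the opposite order. Three relations (definition \ref{triple}) are enough to write down a map from rooted trees which preserves $\bullet$
(proposition \ref{morphism}). Ladders span the trees modulo the prelie relations (lemma \ref{ladders}), and their images in $\B$ are triangular
with respect to words (lemma \ref{basis}). This proves at the same time the prelie identity, the generation and the prelie presentation (theorem \ref{PL}).
The Com-Prelie presentation (theorem \ref{CPL}) needs no further reduction: the algebra defined by its relations is caught between the two sides of the
isomorphism just obtained. The appendix, which is not used in these proofs, recovers the link with the Hopf algebra and its connected gradation.\\

The statements are Foissy's. So are the use of ladders and formula (\ref{phi}), which is a consequence of the Com-Prelie presentation in
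\cite[proposition 28]{Foissy} and serves here as a definition; it is an analogue of Cayley's elementary differentials \cite{Cayley}.
The computation behind point 3 of proposition \ref{morphism} appears, for another purpose, in \cite[section 4.3]{Foissy}.
Relation (\ref{R3}) below is the Rota--Baxter identity of weight zero, and the elements of lemma \ref{basis} are modelled on the standard basis
of a free commutative Rota--Baxter algebra \cite{Cartier,GuoKeigher}; that lemma can also be seen as a dual form of Lazard elimination \cite{Reutenauer}.
None of these results is assumed. Apart from the definition of the shuffle algebra, the only outside fact used in sections 1--3
is the Chapoton--Livernet description of free prelie algebras, which is part of the statement of theorem \ref{PL}.\\

{\bf Notation.} The base field $\K$ has characteristic zero, and $\N^*=\{1,2,\ldots\}$. Ideals are two-sided for every product under consideration.
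Numbered references to \cite{Foissy,Foissy2} follow the arXiv versions.

\section{The two products of $\B$}

\subsection{Definition and first relations}

The space $\B$ has for basis the words in $x_0,x_1$, including the empty word $\emptyset$. The shuffle product is commutative and associative,
with unit $\emptyset$, and is given by:
\begin{equation}\label{sh}
x_iu\shuffle x_jv=x_i(u\shuffle x_jv)+x_j(x_iu\shuffle v).
\end{equation}
The bilinear product $\bullet$ studied in \cite{Foissy} is given by:
\begin{equation}\label{bullet}
\emptyset\bullet w=0,\qquad (x_0u)\bullet w=x_0(u\bullet w),\qquad (x_1u)\bullet w=x_1(u\bullet w)+x_0(u\shuffle w).
\end{equation}
We do not assume that it is prelie: this will come out of theorem \ref{PL}.

\begin{defi}\label{triple}
Let $A$ be a vector space with a commutative, associative product $\shuffle$ and a bilinear product $\bullet$ satisfying \eqref{L}.
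Let $e,x\in A$, and write $P(u)=x\bullet u$. We call $(A,e,x)$ a \emph{Fliess triple} if, for all $u,v\in A$:
\begin{align}
e\shuffle u&=u,\label{R1}\tag{R1}\\
P(u)\bullet v&=P(u\bullet v),\label{R2}\tag{R2}\\
P(u)\shuffle P(v)&=P\big(u\shuffle P(v)+v\shuffle P(u)\big).\label{R3}\tag{R3}
\end{align}
\end{defi}

\begin{prop}\label{words}
$(\B,\emptyset,x_1)$ is a Fliess triple, and $P(u)=x_0u$.
\end{prop}

\begin{proof} By (\ref{bullet}), $x_1\bullet u=x_0u$. So (\ref{R2}) is the second formula of (\ref{bullet}), (\ref{R3}) is (\ref{sh}) for $i=j=0$,
and (\ref{R1}) is clear.

For (\ref{L}), let $\partial_i$ be the linear map which sends $x_iu$ to $u$ and kills the words not beginning with $x_i$.
By (\ref{sh}), $\partial_0$ and $\partial_1$ are derivations of $\shuffle$. Fix $w$, and put $D(u)=u\bullet w$ and $C_i=\partial_iD-D\partial_i$.
By (\ref{bullet}), $D(u)$ has no constant term, $C_1=0$ and $C_0(u)=w\shuffle\partial_1(u)$. Thus $C_0$ and $C_1$ are derivations of $\shuffle$.
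Consequently, $E(u,v)=D(u\shuffle v)-D(u)\shuffle v-u\shuffle D(v)$ has no constant term and satisfies:
\begin{align*}
\partial_iE(u,v)&=E(\partial_iu,v)+E(u,\partial_iv)+C_i(u\shuffle v)-C_i(u)\shuffle v-u\shuffle C_i(v)\\
&=E(\partial_iu,v)+E(u,\partial_iv).
\end{align*}
An element with no constant term which is killed by $\partial_0$ and $\partial_1$ is zero. By induction on the total length of the words $u,v$,
we get $E(u,v)=0$. \end{proof}

\subsection{A triangular basis}

A sequence $a=(a_1,\ldots,a_r)$ of elements of $\N^*$, $r\geq 1$, is \emph{admissible} if $a_i\geq 2$ for all $i<r$.
Let $\Adm$ be the set of these sequences. We define $m_a\in\B$, for $a\in\Adm$, by:
\begin{equation}\label{m}
m_{a_1}=x_1^{a_1-1},\qquad m_{a_1,\ldots,a_r}=x_1^{a_1-2}\shuffle x_0m_{a_2,\ldots,a_r}\quad(r\geq 2).
\end{equation}

{\bf Examples.} $m_{2,2}=x_0x_1$, \ $m_{3,1}=x_1x_0+x_0x_1$, \ $m_{3,2}=x_1x_0x_1+2x_0x_1x_1$.

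\begin{lemma}\label{basis}
The family $(m_a)_{a\in\Adm}$ is a basis of $\B$.
\end{lemma}

\begin{proof} Every word is equal to $w_a=x_1^{a_1-2}x_0\ldots x_1^{a_{r-1}-2}x_0x_1^{a_r-1}$ for exactly one $a\in\Adm$.
Order the words of each length lexicographically, with $x_0<x_1$. For any word $w$, the shuffle $x_1^p\shuffle x_0w$ is the sum of $x_1^px_0w$
and of words beginning with $x_1^qx_0$, $q<p$. By induction on $r$, $m_a$ is the sum of $w_a$ and of smaller words of the same length.
So, in each length, the matrix of the $m_a$ in the basis of words is unitriangular. \end{proof}

\section{The prelie presentation}

\subsection{From rooted trees to Fliess triples}

Let $\T$ be the set of non planar rooted trees with vertices decorated by $\N^*$, and $\g_\T$ the vector space with basis $\T$.
We write $B_n(t_1\ldots t_k)$ for the tree whose root is decorated by $n$ and carries the subtrees $t_1,\ldots,t_k$, and we extend this notation
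multilinearly. For $k=0$, this is the one-vertex tree $\tau_n$. The product $s\bullet t$ is the sum of the graftings of $t$ on the vertices of $s$, that is:
\begin{equation}\label{graft}
B_n(t_1\ldots t_k)\bullet t=B_n(t_1\ldots t_kt)+\sum_{i=1}^kB_n(t_1\ldots(t_i\bullet t)\ldots t_k).
\end{equation}
The theorem of Chapoton and Livernet \cite{Chapoton} states that $(\g_\T,\bullet)$ is a prelie algebra, freely generated by the $\tau_n$, $n\in\N^*$.

If $s=B_i(s_1\ldots s_k)$ and $t$ are trees, we put $s\lhd t=B_{i+1}(s_1\ldots s_kt)$. Let $I$ be the prelie ideal of $\g_\T$ generated by:
\begin{align}
&B_1(t_1\ldots t_k),&&k\geq 1,\ t_1,\ldots,t_k\in\T,\label{I1}\\
&B_{n+1}(st)-B_n(s\lhd t)-B_n(t\lhd s),&&n\geq 1,\ s,t\in\T.\label{I2}
\end{align}

Let $(A,e,x)$ be a Fliess triple. We put $x^{[p]}=x^{\shuffle p}/p!$ for $p\geq 1$, $x^{[0]}=e$, and $x^{[p]}=0$ for $p<0$.
By (\ref{L}) and (\ref{R1}), $e\bullet v=(e\shuffle e)\bullet v=2\,e\bullet v$, so $e\bullet v=0$. Together with (\ref{L}), this gives:
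\begin{equation}\label{power}
x^{[p]}\bullet v=x^{[p-1]}\shuffle P(v)\qquad\mbox{for all }p\in\mathbb{Z},\ v\in A.
\end{equation}
We define a linear map $\phi_A:\g_\T\longrightarrow A$ by induction on the number of vertices:
\begin{equation}\label{phi}
\phi_A(B_n(t_1\ldots t_k))=x^{[n-1-k]}\shuffle P(\phi_A(t_1))\shuffle\ldots\shuffle P(\phi_A(t_k)).
\end{equation}

\begin{prop}\label{morphism} For any Fliess triple $(A,e,x)$:
\begin{enumerate}
\item $\phi_A(s\bullet t)=\phi_A(s)\bullet\phi_A(t)$ for all $s,t\in\g_\T$.
\item $\phi_A(I)=(0)$.
\item The image of $\phi_A$ contains $e$ and $x$, and is stable under $\bullet$ and $\shuffle$.
\end{enumerate}\end{prop}

\begin{proof} 1. We use induction on the number of vertices of $s=B_n(t_1\ldots t_k)$. Multiply (\ref{phi}) on the right by $\phi_A(t)$ and expand with (\ref{L}).
By (\ref{power}), the factor $x^{[n-1-k]}$ contributes $\phi_A(B_n(t_1\ldots t_kt))$. By (\ref{R2}) and the induction hypothesis,
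$P(\phi_A(t_i))\bullet\phi_A(t)=P(\phi_A(t_i\bullet t))$, so the factor $P(\phi_A(t_i))$ contributes $\phi_A(B_n(t_1\ldots(t_i\bullet t)\ldots t_k))$.
These are the images of the terms of (\ref{graft}).\\

2. The kernel of $\phi_A$ is an ideal, by the first point. It contains (\ref{I1}), since $x^{[-k]}=0$.
Let $s,t\in\T$, $u=\phi_A(s)$ and $v=\phi_A(t)$. By (\ref{phi}), $\phi_A(s\lhd t)=u\shuffle P(v)$. So the image of (\ref{I2}) is:
$$x^{[n-2]}\shuffle\Big(P(u)\shuffle P(v)-P(u\shuffle P(v))-P(v\shuffle P(u))\Big),$$
which vanishes by (\ref{R3}).\\

3. We have $\phi_A(\tau_1)=e$ and $\phi_A(\tau_2)=x$, and the first point gives the stability under $\bullet$.
For all $p,q\in\mathbb{Z}$, $x^{[p]}\shuffle x^{[q]}$ is a scalar multiple of $x^{[p+q]}$. Hence
$\phi_A(B_i(s_1\ldots s_k))\shuffle\phi_A(B_j(t_1\ldots t_l))$ is a scalar multiple of $\phi_A(B_{i+j-1}(s_1\ldots s_kt_1\ldots t_l))$. \end{proof}

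\subsection{Reduction to ladders}

A \emph{ladder} is a tree with a single leaf; this includes the trees $\tau_n$. We write $\ell_a$ for the ladder whose decorations,
read from the root, form the sequence $a$.

\begin{lemma}\label{ladders}
The classes of the ladders $\ell_a$, $a\in\Adm$, span $\g_\T/I$.
\end{lemma}

\begin{proof} Let $L=I+Vect(\ell_a\mid a\in\Adm)$. As $B_n(u)=\tau_n\bullet u$, we have $B_n(I)\subseteq I$. For $a\in\Adm$, the ladder $B_n(\ell_a)$
is admissible if $n\geq 2$, and lies in $I$ if $n=1$. So $B_n(L)\subseteq L$ for all $n$.

We claim that $L$ contains every tree with at most two leaves, and we argue by induction on the number of vertices. The trees $\tau_n$ lie in $L$.
For a tree $B_n(t)$, apply the induction hypothesis to $t$. There remain the trees $B_n(st)$, where $s$ and $t$ are ladders.
If $n=1$, such a tree lies in $I$. If $n\geq 2$, by (\ref{I2}):
$$B_n(st)\equiv B_{n-1}(s\lhd t)+B_{n-1}(t\lhd s)\pmod I.$$
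The trees $s\lhd t$ and $t\lhd s$ have at most two leaves, and one vertex fewer than $B_n(st)$. So they lie in $L$, and so does $B_n(st)$.

The product of two ladders is a sum of trees with at most two leaves. As $I$ is an ideal, $L$ is therefore a prelie subalgebra of $\g_\T$.
It contains the generators $\tau_n$, so $L=\g_\T$. \end{proof}

\begin{theo}\label{PL}
$(\B,\bullet,\shuffle)$ is a Com-Prelie algebra. The prelie morphism $\phi_{PL}:\g_\T\longrightarrow\B$ sending $\tau_n$ to $x_1^{n-1}$ for all $n$
is surjective, and its kernel is the prelie ideal $I$ generated by the elements \eqref{I1} and \eqref{I2}.
\end{theo}

\begin{proof} Let $\phi$ be the map (\ref{phi}) for the triple $(\B,\emptyset,x_1)$. Here $x^{[p]}=x_1^p$ for $p\geq 0$ and $P(u)=x_0u$,
so $\phi(\ell_a)=m_a$ for all $a\in\Adm$, by (\ref{m}). By proposition \ref{morphism}, $\phi$ induces a map $\g_\T/I\longrightarrow\B$ preserving $\bullet$.
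This map sends a spanning family (lemma \ref{ladders}) to a basis (lemma \ref{basis}), so it is bijective.
In particular, the product $\bullet$ of $\B$ is prelie, and $\B$ is Com-Prelie by proposition \ref{words}.
Finally $\phi(\tau_n)=x_1^{n-1}$, so $\phi=\phi_{PL}$. \end{proof}\\

We also recover corollary 31 and theorem 12 of \cite{Foissy}.

\begin{cor}
The products $x_1^{a_1-1}\bullet(x_1^{a_2-1}\bullet(\ldots\bullet x_1^{a_r-1})\ldots)$, $a\in\Adm$, form a basis of $\B$. Moreover,
$\B=Vect(x_1^n\mid n\geq 0)\oplus(\B\bullet\B)$, so the generators $x_1^n$ form a minimal system.
\end{cor}

\begin{proof} These products are the elements $\phi_{PL}(\ell_a)=m_a$. They are the $x_1^n$ when $r=1$, and lie in $\B\bullet\B$ when $r\geq 2$.
The sum is direct because, by (\ref{bullet}), every word occurring in a product $u\bullet w$ contains $x_0$. \end{proof}

\section{The Com-Prelie presentation}

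Let $\cpl$ be the free Com-Prelie algebra on two generators $e$ and $x$, and let $\phi_{CPL}:\cpl\longrightarrow\B$ be the Com-Prelie morphism
sending $e$ to $\emptyset$ and $x$ to $x_1$. The relations of \cite{Foissy} are written with the Oudom--Guin notation \cite{Oudom}, in which
$u\bullet t_1\ldots t_k$ is defined from the case $k=1$ by:
\begin{equation}\label{OG}
u\bullet t_1\ldots t_kt=(u\bullet t_1\ldots t_k)\bullet t-\sum_{i=1}^ku\bullet t_1\ldots(t_i\bullet t)\ldots t_k.
\end{equation}

\begin{theo}\label{CPL}
The morphism $\phi_{CPL}$ is surjective. Its kernel is the Com-Prelie ideal generated by the following elements, where $t,t',t_1,\ldots,t_k$ run over $\cpl$:
\begin{enumerate}
\item $e\bullet t_1\ldots t_k$, for $k\geq 1$.
\item $x\bullet t_1\ldots t_k$, for $k\geq 2$.
\item $e\shuffle t-t$.
\item $(x\bullet t)\shuffle(x\bullet t')-x\bullet\big((x\bullet t)\shuffle t'+t\shuffle(x\bullet t')\big)$.
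\end{enumerate}
The elements 1, and the elements 2 with $k\geq 3$, can be omitted.
\end{theo}

\begin{proof} Let $J$ be the ideal generated by the elements 3, the elements 2 with $k=2$, and the elements 4.
As $x\bullet tt'=(x\bullet t)\bullet t'-x\bullet(t\bullet t')$, these are exactly the relations (\ref{R1}), (\ref{R2}) and (\ref{R3}).
So $Q=\cpl/J$, with the classes of $e$ and $x$, is a Fliess triple, and $\phi_{CPL}(J)=(0)$ by proposition \ref{words}.
Hence $\phi_Q$ and $\phi_{CPL}$ induce prelie morphisms:
$$\g_\T/I\stackrel{\alpha}{\longrightarrow}Q\stackrel{\beta}{\longrightarrow}\B.$$
As $Q$ is generated by $e$ and $x$, the map $\alpha$ is surjective, by point 3 of proposition \ref{morphism}.
The composite $\beta\circ\alpha$ sends the class of $\tau_n$ to $x_1^{n-1}$, so it is bijective, by theorem \ref{PL}.
Therefore $\beta$ is bijective: $\phi_{CPL}$ is surjective, with kernel $J$.

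It remains to see that $J$ contains the other listed elements. It contains all the $e\bullet t$, by (\ref{power}) in $Q$, and all the $x\bullet tt'$.
By (\ref{OG}) and induction on $k$, it contains all the elements 1 and 2. \end{proof}\\

{\bf Remarks.} \begin{enumerate}
\item In \cite{Foissy}, $\cpl$ is realized on a basis of partitioned trees, $e$ and $x$ being the one-vertex trees decorated by $1$ and $2$,
and the arguments $t,t',t_i$ run over this basis. The relations are multilinear in these arguments, so the ideal is the same as above.
\item In theorems 27 and 30 of \cite{Foissy}, the last term of the elements 4 and (\ref{I2}) is printed with the opposite sign.
Our signs are those of lemma 26 and corollary 29 there, and are the intended ones. With the printed signs, the choices $t=t'=e$ in 4,
and $n=2$, $s=t=\tau_1$ in (\ref{I2}), would both give an element with image $2x_0x_0\neq 0$.
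\end{enumerate}

\section{Appendix: the Hopf algebra}

The group law on the space $\A$ of formal series is $c\circ d=c\tcirc d+d$, where $c\tcirc d$ is linear and continuous in $c$, and \cite{Gray}:
\begin{equation}\label{comp}
\begin{gathered}
\emptyset\tcirc d=\emptyset,\qquad(x_0c)\tcirc d=x_0(c\tcirc d),\\
(x_1c)\tcirc d=x_1(c\tcirc d)+x_0(d\shuffle(c\tcirc d)).
\end{gathered}
\end{equation}
Its Hopf algebra $H$ is the polynomial algebra on the functions $X_w$, which give the coefficient of the word $w$, with
$\Delta(X_w)(c,d)=X_w(c\circ d)$. Let $|w|_i$ be the number of letters $x_i$ in $w$. The next two facts are also due to \cite{Foissy}.

\begin{prop}\begin{enumerate}
\item The part of $\Delta(X_w)(c,d)$ which is bilinear in $(c,d)$ is $X_w(c\bullet d)$. So \eqref{bullet} is the product dual to the coproduct of $H$.
\item With $\deg X_w=1+|w|_1+2|w|_0$, the Hopf algebra $H$ is graded and connected, with finite-dimensional components.
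The number of generators $X_w$ of degree $n$ is the $n$-th Fibonacci number.
\end{enumerate}\end{prop}

\begin{proof} 1. Comparing (\ref{comp}) with (\ref{bullet}), an induction on the length of the word $c$ gives
$c\tcirc(\varepsilon d)\equiv c+\varepsilon\,c\bullet d$ modulo $\varepsilon^2$.\\

2. For $\lambda\in\K\setminus\{0\}$, let $\sigma$ multiply each word $w$ by $\lambda^{|w|_1+2|w|_0}$. This map preserves concatenation and shuffle,
so (\ref{comp}) gives $\sigma(c\tcirc d)=\sigma(c)\tcirc(\lambda\sigma(d))$, by induction on the length of the word $c$.
Hence $\lambda\sigma$ is an automorphism for $\circ$, and it multiplies $X_w$ by $\lambda^{\deg X_w}$.
As $\K$ is infinite, $\Delta(X_w)$ is homogeneous of degree $\deg X_w$. All generators have positive degree.
If $p_n$ counts those of degree $n$, then $p_1=p_2=1$, and sorting words by their first letter gives $p_n=p_{n-1}+p_{n-2}$ for $n\geq 3$. \end{proof}

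\end{document}
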